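# First-order transition and bicritical point of the quantum contact process at finite coordination number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent branching has been predicted to make the absorbing-state transition of the contact process discontinuous. The prediction rests on mean-field decouplings and approximate field theory. We prove it for the full Lindblad dynamics on the infinite Bethe lattice of any sufficiently large, fixed coordination number $z$. The phase boundary consists of a first-order line and a continuous line, which meet at a single bicritical point. We locate all three and obtain the order-parameter and decay exponents exactly. The proof rests on an expansion in tree cumulants which converges uniformly in time, also at criticality. We further show that the discontinuity persists on strongly non-amenable lattices with loops, and that at weak classical branching an arbitrarily small staggered coherence destroys the active state.

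## I. Introduction

Models with an absorbing state give some of the simplest phase transitions without an equilibrium counterpart. For classical dynamics the generic transition is continuous and belongs to the directed percolation class [1]. Marcuzzi, Buchhold, Diehl and Lesanovsky [2] asked what changes when branching is partly coherent. From the saddle points of an effective density action they predicted a first-order line, joined to the continuous line at a bicritical point.

This scenario has since been examined with the functional renormalization group, which relates the bicritical point to tricritical directed percolation [3,4]. Mean-field and all-to-all versions have been analyzed in detail [5,6]. At finite coordination number the evidence is numerical and conflicting. On the chain, tensor networks indicate a continuous transition [7], whereas cluster mean-field calculations indicate a discontinuous one [6]. Positivity methods bound the critical coupling and stationary averages [8], but do not decide the order of the transition. Discontinuous transitions have been proved for classical threshold processes on trees and random regular graphs [9]. For the quantum contact process at finite $z$, we know of no proof of either the discontinuity or the bicritical point.

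In this work we prove both, on the Bethe lattice with large $z$. No limit $z\to\infty$ is taken and no correlation is discarded. Our method is a convergent version of the $1/z$ hierarchy of correlations [10], built from operator analogs of the tree cumulants used in statistics [11].

## II. Model

We use the model of Ref. [2]. Each site is a two-level system, and $n_k$ projects on its active state. The Hamiltonian is $\Omega\sum_k\sum_{j\sim k}n_j\sigma^x_k$. The jump operators are $\sqrt\gamma\,\sigma_k^-$ and, for $j\sim k$, $\sqrt\kappa\,n_j\sigma_k^\pm$. We set
$$\gamma=1,\qquad c=z\kappa,\qquad g=z\Omega .$$
With $\mathbf D$ the usual dissipator, the generator is $\sum_k\mathcal D_k+z^{-1}\sum_{\{j,k\}}\mathcal V_{jk}$, where $\mathcal D_k=\mathbf D[\sigma_k^-]$ and
$$\mathcal V_{jk}=-ig[n_j\sigma_k^x+\sigma_j^xn_k,\,\cdot\,]+c\sum_\pm\big(\mathbf D[n_j\sigma_k^\pm]+\mathbf D[n_k\sigma_j^\pm]\big).$$
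Unless stated otherwise, the lattice is the infinite $z$-regular tree. Its dynamics is the limit of the dynamics on finite subtrees [12].

We write $n,x,y$ for the averages of $n_k,\sigma_k^x,\sigma_k^y$. Transposition followed by conjugation with $\prod_k\sigma^z_k$ is a symmetry $\Theta$ of the generator. It reverses $\sigma^x$ and fixes $\sigma^y$ and $n_k$.

A *uniform state* is a product of identical one-site states with $x=0$. Examples are the fully active state and all Bernoulli mixtures. By $\Theta$, the condition $x=0$ persists in time. The order parameter is
$$n_\infty(c,g)=\sup_{\text{uniform states}}\ \limsup_{t\to\infty}n(t).$$

Throughout, we fix an arbitrary $G\ge2$, take $0\le c,g\le G$, and assume $z\ge z_0(G)$. The letter $K$ denotes constants independent of $z$ and $t$.

## III. Equations of motion and exact closure

With an average over the neighbors $j$ of $k$ understood, the exact equations are [3]
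$$
\begin{aligned}
\dot n&=-n+g\langle n_j\sigma_k^y\rangle+c\langle n_j(1-2n_k)\rangle,\\
\dot x&=-\tfrac{1+c}2x-c\langle n_j\sigma_k^x\rangle-g\langle\sigma_j^x\sigma_k^y\rangle,\\
\dot y&=-\tfrac{1+c}2y-c\langle n_j\sigma_k^y\rangle+g\langle\sigma_j^x\sigma_k^x\rangle+2g\langle n_j(1-2n_k)\rangle .
\end{aligned}\tag{1}
$$
Factorizing at $x=0$ gives the mean-field flow $\dot m=F(m)$, with $m=(n,y)$, $F=(P,Q)$ and
$$P=np,\qquad Q=-\Lambda y+2gn(1-2n),\tag{2}$$
$$p=-1+c(1-2n)+gy,\qquad \Lambda=\tfrac{1+c}2+cn .$$

An error bound of order $1/z$ in Eq. (2) could not distinguish a small jump from a continuous onset. The following result, proved in Appendix A, absorbs all static corrections into the vector field. What remains is a memory term driven only by the motion of $m$.

**Proposition 1.** There is a field $F_z=(P_z,Q_z)$, analytic in $(m,c,g)$, with $F_z(0)=0$ and with $F_z-F$ and each of its derivatives $O(1/z)$, such that every uniform state evolves according to
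$$\dot m=F_z(m)+r,\qquad |r|\le u,\qquad \dot u=-\frac u2+\frac Kz|\dot m|,\qquad u(0)\le\frac Kz|m(0)|.\tag{3}$$
Connected two-point functions at distance $\ell\ge1$ are bounded by $(K/z)^\ell$ at all times. If $m(t)$ converges and $u(t)\to0$, the state converges on all local observables to a stationary state.

Since $\dot m$ is bounded, Eq. (3) gives $u=O(1/z)$ for all $t$.

## IV. Effective potential and phase diagram

The mean-field flow is a damped motion of $\ln n$. Indeed, Eq. (2) gives $\dot p=-(\Lambda+2cn)p+\Phi/2$, with
$$\Phi(n)=c^2-1+4(g^2-c)n-4(c^2+2g^2)n^2 .\tag{4}$$
Define the effective potential $U$ by $U'=-\Phi/n$. Then
$$E=p^2+U(n),\qquad \dot E=-2(\Lambda+2cn)p^2 .\tag{5}$$

At finite $z$ we have $\partial_yQ_z\le-1/4$, so $Q_z=0$ has a unique solution $y=Y_z(n)$, with $Y_z(0)=0$. We set
$$h_z(n)=P_z(n,Y_z(n)),\qquad \Phi_z(n)=2\Lambda h_z(n)/n .$$
The function $\Phi_z$ is analytic and equals $\Phi+O(1/z)$, together with each derivative. The mean-field versions of $Y_z$ and $h_z$ are denoted by $Y$ and $h$.

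**Theorem 1.** Every uniform state converges to a stationary state whose density is a root of $n\Phi_z(n)$. The largest root in $[0,1]$ is reached from some uniform state, and therefore equals $n_\infty$. If $\Phi_z(0)<0$, all uniform states of sufficiently low density are absorbed.

The proof is in Appendix B. The phase diagram now follows from the shape of $\Phi_z$.

For $c^2+g^2\le1/4$ we have $\Phi\le-3/4$, so $n_\infty=0$. Elsewhere $\Phi_z$ is strictly concave, and $\Phi_z(1)<0$. Hence $n_\infty>0$ where $\Psi=\max_{[0,1]}\Phi_z$ is positive, and $n_\infty=0$ where it is negative. Write
$$\Phi_z=a_0+a_1n-a_2n^2+O(n^3).$$
The set $\Psi=0$ has two parts:

- $\mathcal C_1$, where $\Phi_z$ has a double root $n>0$;
- $\mathcal C_2$, where $a_0=0$ and $a_1\le0$.

We shall see that on both parts the gradient of $\Phi_z$ in $(c,g)$ is nonzero at the maximizer. Thus $\Psi$ changes sign there, and $\mathcal C_1\cup\mathcal C_2$ is the phase boundary.

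## V. Continuous transition and bicritical point

**Theorem 2.** The line $\mathcal C_2$ is an analytic arc $c=c_*(g)$, $0\le g\le g_\alpha$, with
$$c_*(g)=1+\frac{2-g^2}{z}+O(z^{-2}).\tag{6}$$
It ends at $\alpha=(c_\alpha,g_\alpha)=(1,1)+O(1/z)$. The transition across it is continuous, with the following behavior.

| | $n_\infty$ as $c\downarrow c_*(g)$ | $n(t)$ at $c=c_*(g)$, from the fully active state |
|---|---|---|
| $g<g_\alpha$ | $\simeq A(g)\,(c-c_*)$ | $\asymp t^{-1}$ |
| $g=g_\alpha$ | $\simeq A_\alpha\,(c-c_\alpha)^{1/2}$ | $\asymp t^{-1/2}$ |

Here $0<A(g)<\infty$ and $A_\alpha=6^{-1/2}+O(1/z)$. The symbol $\asymp$ means that the ratio stays between positive constants as $t\to\infty$.

*Proof.* The coefficient $a_0=c^2-1+O(1/z)$ has a unique zero $c_*(g)$, which is analytic in $g$. There $\partial_ca_0=2+O(1/z)$. Along this curve $a_1=4(g^2-1)+O(1/z)$ has a unique, simple zero $g_\alpha$.

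For $g<g_\alpha$, the positive root is asymptotic to $a_0/|a_1|$. For $g=g_\alpha$ we have $a_1=O(c-c_\alpha)$ and $a_2=12+O(1/z)$, so the root is asymptotic to $\sqrt{a_0/a_2}$. The decay laws are proved in Appendix B, and Eq. (6) in Appendix C. ∎

The exponents have no $1/z$ corrections. Equation (6) shows that coherent branching lowers the continuous threshold only at order $1/z$. The action of Ref. [2] instead has the gap $1-c-8g^2/(1+c)^3$, and places $\alpha$ near $(0.30,0.44)$. On the Bethe lattice that action thus predicts the correct topology of the phase diagram, but not the correct location of its lines.

## VI. Discontinuous transition

The double roots of $\Phi$ with $n\ge0$ lie on the mean-field spinodal (compare Ref. [6])
$$g_+(c)=\sqrt{\tfrac{1+c}2}+\sqrt{\tfrac{1+c}2-c^2},\qquad 0\le c\le1 .\tag{7}$$

**Theorem 3.** The line $\mathcal C_1$ is an analytic arc from $\alpha$ to the axis $c=0$, within distance $O(1/z)$ of the curve (7). At each of its points $n_\infty$ jumps from zero to a positive value, and this value tends to zero at $\alpha$. For purely coherent branching, the threshold and the jump are
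$$\frac{\Omega_c}{\gamma}=\frac{\sqrt2}{z}+O(z^{-2}),\qquad n_\infty(\Omega_c)=\frac14+O(1/z).$$
In the part of the active phase with $c<c_*(g)$ the system is bistable: dilute uniform states are absorbed, while other uniform states reach an active stationary state.

*Proof.* The discriminant of Eq. (4) vanishes when $(c^2+g^2)^2=2g^2(1+c)$. The double root is $n=(g^2-c)/(2c^2+4g^2)$, and requiring $n\ge0$ selects the branch (7). On this branch
$$\mathcal J=\frac{\partial(\Phi,\partial_n\Phi)}{\partial(c,g)}=16g\,[\,c(1-2n)^2+4n^2\,]>0 .$$
The curve can therefore be parametrized by $n$, with $dc/dn=\partial_n^2\Phi\,\partial_g\Phi/\mathcal J<0$ for $0<n<1/2$. It runs from $n=0$ at $(1,1)$ to $n=1/4$ at $(0,\sqrt2)$, where it crosses the axis transversally.

By compactness, all solutions of $\Phi_z=\partial_n\Phi_z=0$ lie near this curve. By the implicit function theorem they form one analytic arc, parametrized by $n$ and displaced by $O(1/z)$. Its endpoint $n=0$ satisfies $a_0=a_1=0$, so it is $\alpha$. Theorem 1 identifies the parameter $n$ with the jump, and also gives the bistability. ∎

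The jump is not tied to the absence of loops. For a Cayley graph of degree $z$, let $\varrho$ be the $\ell^2$ norm of the adjacency matrix divided by $z$.

**Theorem 4.** Fix $c<1$ and $\epsilon>0$. On every Cayley graph with sufficiently small $\varrho$, we have $n_\infty=0$ for $g\le g_+(c)-\epsilon$, and $n_\infty>0$ for $g_+(c)+\epsilon\le g\le G$. Moreover, for all $g\le G$,
$$n_\infty=0\qquad\text{or}\qquad n_\infty\ge\Big(\frac{1-c}{2G}\Big)^2-\varrho .$$
Hence the transition is discontinuous.

The proof is in Appendix D. Planar examples are the hyperbolic tilings $\{z,z\}$ with $z$ a large multiple of four. They are Cayley graphs of surface groups. Omitting one generator leaves a free group, so Kesten's formula [13] gives $\varrho\le(2\sqrt{z-3}+2)/z$.

## VII. Staggered instability

The field theory of Refs. [2,3] eliminates $\sigma^x$ as a gapped field. In the active state of a bipartite lattice this can fail. Suppose that $\langle\sigma^x_k\rangle=\pm x$ on the two sublattices, while $n$ and $y$ are the same on all sites. This pattern is preserved, because it is invariant under $\Theta$ combined with an exchange of the sublattices. Factorizing Eq. (1) now gives $\dot x=(gy-\Lambda)x$, and therefore
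$$\frac{d}{dt}\frac xn=\Big(\frac{1-3c}2+cn\Big)\frac xn .\tag{8}$$
The coupling $g$ has dropped out. For $c<1/3$ the ratio grows without bound, which forces $n$ to zero. This conclusion survives all fluctuations.

**Theorem 5.** Fix $c_1<1/3$. On the Bethe lattice with $z\ge z_0(G,c_1)$ and $c\le c_1$, every staggered product state with $x\neq0$ converges to the absorbing state.

The proof is in Appendix C. At weak classical branching, an arbitrarily small global staggered coherence thus destroys the active state of Theorem 3. For $c>1/2$ and $n\le1/2$, the rate in Eq. (8) is negative.

## VIII. Outlook

We have established the first-order line, the continuous line and the bicritical point of the quantum contact process for a nearest-neighbor Lindbladian at finite coordination number. The results concern uniform and staggered product states, and couplings in an arbitrary bounded window of $(c,g)$. We have not optimized or evaluated $z_0$.

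We make no claim for hypercubic lattices, where $\varrho=1$. There, Eq. (8) raises a new question: long-wavelength fluctuations could seed the staggered mode, so the mean-field first-order line at small $\kappa$ may be unreliable even in high dimension.

## Appendix A: Tree cumulants and proof of Proposition 1

### 1. The hierarchy

Let $C$ be a finite subtree with $\ell(C)$ edges and reduced state $\rho_C$. Define
$$\psi_C=\sum_{E'\subseteq E(C)}(-1)^{|E'|}\bigotimes_D\rho_D ,$$
where $D$ runs over the components left after deleting the edges $E'$. For a single site, $\psi_k=\rho_k$. The $\psi$'s determine the reduced states recursively. For $\ell(C)\ge1$ they have three properties.

1. They vanish in a product state.
2. The partial trace over any leaf vanishes. To see this, pair the terms that differ by the edge at that leaf.
3. If the edge $jk$ splits $C$ into $C_j\ni j$ and $C_k\ni k$, the terms that delete $jk$ sum to $-\psi_{C_j}\otimes\psi_{C_k}$. The others therefore sum to $\psi_C+\psi_{C_j}\otimes\psi_{C_k}$.

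The reduced states obey
$$\dot\rho_D=\sum_{k\in D}\mathcal D_k\rho_D+\frac1z\sum_{jk\in E(D)}\mathcal V_{jk}\rho_D+\frac1z\sum_{k\in D,\ l\notin D,\ l\sim k}\mathrm{tr}_l\,\mathcal V_{kl}\rho_{D\cup l}.$$
Put $\mathcal B_{kl}(D)=\mathrm{tr}_l\,\mathcal V_{kl}(\psi_{D\cup l}+\psi_D\otimes\rho_l)$. Differentiating $\psi_C$ and applying property 3 to each edge gives
$$
\begin{aligned}
\dot\psi_C={}&\sum_{k\in C}\mathcal D_k\psi_C+\frac1z\sum_{k\in C,\ l\notin C,\ l\sim k}\mathcal B_{kl}(C)\\
&+\frac1z\sum_{jk\in E(C)}\Big[\mathcal V_{jk}(\psi_C+\psi_{C_j}\otimes\psi_{C_k})-\mathcal B_{jk}(C_j)\otimes\psi_{C_k}-\psi_{C_j}\otimes\mathcal B_{kj}(C_k)\Big].
\end{aligned}\tag{A1}
$$
In the bracket, the first term comes from the terms of $\psi_C$ that keep $jk$. The other two come from those that delete it, where $jk$ is a boundary edge of two components.

### 2. Estimates

Let $\mathcal K$ be the set
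$$0\le c,g\le G,\qquad 0\le n\le1,\qquad |x|\le1,\qquad |y|\le4G+1,$$
and let $\mathcal K'$ be a small complex neighborhood of it. For now, each site may have its own $m_k=(n_k,x_k,y_k)$, where in this subsection $n_k$ denotes the local density.

Use the one-site operators $s=(\sigma^x,\sigma^y,\mathbb 1+\sigma^z)$. For an operator $\eta$ on $C$ and $S\subseteq C$, let $\eta(S)\in(\mathbb C^3)^{\otimes S}$ have entries $\mathrm{tr}(\eta\prod_{k\in S}s_k^{a_k})$. With Euclidean tensor norms, define
$$|\eta|=\max_S R^{-|S|}\|\eta(S)\| .$$
This norm is multiplicative under tensor products. The maps $\mathcal V_{jk}$ and $\mathrm{tr}_l\mathcal V_{kl}$ act on at most two tensor factors, so their norms are bounded by some $K_0(G,R)$, whatever the size of $C$.

Consider first the one-site part of Eq. (A1),
$$\mathcal D_k+\frac1z\sum_{l\notin C,\ l\sim k}\mathrm{tr}_l\mathcal V_{kl}(\,\cdot\otimes\rho_l).$$
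Its adjoint maps $s_k$ to $M_ks_k+b_k$. Decay contributes $-\mathrm{diag}(\frac12,\frac12,1)$ to $M_k$. Each neighbor $l$ contributes to $M_k$ and $b_k$, respectively, $1/z$ times
$$\begin{pmatrix}-c(\frac12+n_l)&-gx_l&0\\ gx_l&-c(\frac12+n_l)&-2gn_l\\0&2gn_l&-2cn_l\end{pmatrix},\qquad\begin{pmatrix}0\\2gn_l\\2cn_l\end{pmatrix}.$$
The Hamiltonian part is antisymmetric. The Hermitian part of $M_k$ is therefore at most $-1/2$ on $\mathcal K$, and at most $-3/8$ on $\mathcal K'$ if that neighborhood is small enough. Fix $R$ so large that $|\rho_k|=1$ and $\|b_k\|\le R/16$ on $\mathcal K'$.

By property 2, only components with $S$ containing all leaves of $C$ occur. In particular $|S|\ge2$. For families $\psi=(\psi_C)_{\ell(C)\ge1}$ of this kind, set
$$\theta=\frac Lz,\quad L=800K_0,\qquad \omega_{C,S}=\theta^{\ell(C)}R^{|S|},\qquad\|\psi\|=\sup_{C,S}\frac{\|\psi_C(S)\|}{\omega_{C,S}} .$$
Take $z$ so large that $\theta\le1$ and $K_0\theta\le1/64$. Write Eq. (A1) as
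$$\dot\psi_C(S)=\mathsf M\,\psi_C(S)+\mathsf N_{C,S}(m,\psi),\qquad \mathsf M=\sum_{k\in S}M_k .\tag{A2}$$
The Hermitian part of $\mathsf M$ is at most $-\frac38|S|$.

Since $\mathcal V$ annihilates the trace, only edges that touch $S$ contribute to $\mathsf N_{C,S}$. For $\|\psi\|\le1$ there are three contributions, which we bound in units of $|S|\,\omega_{C,S}$.

- The terms $b_k\otimes\psi_C(S\setminus k)$ give at most $1/16$.
- The terms containing $\psi_{C\cup l}$, $l\notin C$, give at most $K_0\theta$. Each $k\in S$ has at most $z$ such terms, each with a factor $1/z$.
- Each edge of $C$ gives six terms, each of norm at most $K_0\theta^{\ell(C)-1}/z$. Vertices outside $S$ have degree at least two in $C$, so $\sum_{k\in S}\deg_Ck\le2|S|-2$. At most $2|S|$ edges therefore contribute, giving at most $12K_0/L$.

The last two bounds add up to less than $1/32$, and the corresponding terms are at most bilinear in $\psi$. Hence, on the unit ball,
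$$\|\mathsf N_{C,S}\|\le\tfrac18|S|\,\omega_{C,S},\qquad \|\mathsf N_{C,S}(\psi)-\mathsf N_{C,S}(\psi')\|\le\tfrac18|S|\,\omega_{C,S}\|\psi-\psi'\| .\tag{A3}$$

### 3. Closure

*Uniform bound.* On a finite subtree, started from a product state, there are finitely many components and $\psi(0)=0$. If $\|\psi\|$ reached 1, Eqs. (A2) and (A3) would make every maximal component strictly decreasing. Hence $\|\psi(t)\|\le1$ for all $t$, and this passes to the infinite tree. The component of a path on its two endpoints is the connected two-point function, which proves the stated correlation bound.

*Frozen correlations.* Now take a uniform or staggered pattern $m\in\mathcal K'$. By Eq. (A3), the map $\psi\mapsto-\mathsf M^{-1}\mathsf N(m,\psi)$ sends the unit ball into itself and contracts by a factor $1/3$. Its fixed point $\psi^*(m)$ is holomorphic in $(m,c,g)$, being a uniform limit of holomorphic iterates. Cauchy's estimate gives $\|\partial_m\psi^*\|\le K$ on $\mathcal K$. The absorbing state is a stationary product state, so $\psi^*(0)=0$.

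Equation (1) has the form $\dot m=F(m)+\mathsf L\psi$. Here $\mathsf L$ is linear and involves only single edges, so $|\mathsf L\psi|\le K\|\psi\|/z$. Define
$$F_z=F+\mathsf L\psi^*,\qquad r=\mathsf L\eta,\qquad \eta(t)=\psi(t)-\psi^*(m(t)).$$
The properties of $F_z$ follow from holomorphy and Cauchy's estimates.

*Memory.* Each normalized component $e=\|\eta_C(S)\|/\omega_{C,S}$ satisfies
$$\dot e\le-\tfrac38|S|\,e+\tfrac18|S|\,\|\eta\|+K|\dot m| .$$
Here and below, derivatives of norms are upper right derivatives. Let $\hat u$ solve $d\hat u/dt=-\hat u/2+K|\dot m|$ with $\hat u(0)=\|\eta(0)\|\le K|m(0)|$. Because $|S|\ge2$,
$$\frac d{dt}(e-\hat u)\le-\tfrac38|S|(e-\hat u)+\tfrac18|S|(\|\eta\|-\hat u).$$
The finite number $q=\sup_t(\|\eta\|-\hat u)_+$ thus obeys $q\le q/3$, so $\|\eta\|\le\hat u$. Setting $u=K\hat u/z$ gives Eq. (3).

If $m$ converges and $u\to0$, then $\psi$ converges, and so do all reduced states. Their derivatives converge as well, necessarily to zero, so the limit is stationary. ∎

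The same proof gives Eq. (3) for staggered states, with $m=(n,x,y)$.

## Appendix B: Long-time dynamics

By compactness it suffices to work near a fixed reference point $(c_0,g_0)$. In this appendix $F$, $h$, $Y$ and $E$ refer to that point. For $(c,g)$ close to it and $z$ large, $\sup_t|\dot m-F(m)|$ is as small as we wish.

Let $\zeta=y^2+(2n-1)^2$. Equation (2) gives $\dot\zeta\le1-\zeta-4n^2$. So the mean-field flow preserves the Bloch disc $\zeta\le1$, and its fixed points with $n>0$ lie in the interior. There are at most three fixed points.

### 1. Localization

*Claim.* Given neighborhoods $N$ of the fixed points, every curve in the disc with sufficiently small $\sup_t|\dot m-F(m)|$ eventually stays in one of them.

This is a standard pseudo-orbit argument [14]. Let $\mathcal E=\arctan E$, where we add $y^2$ to $E$ if $g_0=0$. This function extends continuously to the whole disc, including the single point with $n=0$. By Eq. (5), its decrease $\Delta(m)$ over one unit of mean-field time is continuous and vanishes only at fixed points.

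Choose small balls around the fixed points, and let $d>0$ be the minimum of $\Delta$ outside them. Enclose the values of $\mathcal E$ at the fixed points in separated open intervals shorter than $d/2$. By Gronwall's inequality,
$$\mathcal E(m(t+1))\le\mathcal E(m(t))-\Delta(m(t))+o(1),$$
where $o(1)$ vanishes with the perturbation.

Along integer times, $\mathcal E$ thus rises by at most $o(1)$ per step, and falls by a fixed amount whenever it lies outside the intervals. It therefore ends up within $o(1)$ of a single interval. Then $\Delta(m(t))<d$, so $m(t)$ lies in one of the balls at all large integer times. If the balls are small enough, the curve cannot leave the corresponding $N$ in between. This proves the claim.

Now fix one fixed point $m_0=(n_0,y_0)$, with Jacobian $J$. We have $\det J=-\Lambda h'(n_0)$. The trace of $J$ is at most $-1/2$, except possibly at the absorbing point with $c_0>1$, which is a saddle. Hence $J$ is hyperbolic if $n_0$ is a simple root of $h$, and is a sink if $h'(n_0)<0$. Otherwise its eigenvalues are $0$ and $-\lambda$, with $\lambda\ge1/2$.

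Take $N=\{|n-n_0|<\delta,\ |y-Y(n)|<\delta\}$. Given a small $\epsilon$, we can arrange that $\|DF_z-J\|\le\epsilon$ on $N$ and $1/z\le\epsilon$. The vector $v=F_z(m)$ obeys $\dot v=DF_z\,(v+r)$.

### 2. Hyperbolic points

There is a symmetric matrix $B$ with $BJ+J^TB\le-1$, and it is positive definite for a sink. For large $\mu$ and then small $\epsilon$, Eq. (3) gives
$$\frac d{dt}\big(v^TBv+\mu u^2\big)\le-\tfrac12(|v|^2+u^2).$$
For a trajectory that stays in $N$, the functions $v$ and $u$ are thus square integrable. Being Lipschitz, they tend to zero. So $m$ converges to the unique zero of $F_z$ in $N$.

At a sink the decay is exponential, and the path length after time $t$ is at most $K(|v(t)|+u(t))$. Since $u=O(1/z)$, a neighborhood of $m_0$ of $z$-independent size is attracted to that zero.

### 3. Degenerate points

Write $v=v_1e_1+v_2e_2$, where $e_1=(1,Y'(n_0))$ spans the kernel of $J$ and $Je_2=-\lambda e_2$. Put $w=|v_2|+\mu u$, with $\mu$ a large constant. Equation (3) gives
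$$|\dot v_1|\le K\epsilon(|v_1|+w),\qquad \dot w\le-\tfrac14w+K\epsilon(|v_1|+w).$$

For small $\epsilon$, the cone $w<\sqrt\epsilon\,|v_1|$ cannot be left while $m\in N$. Indeed, $v_1$ cannot reach zero inside it, and $w/|v_1|$ decreases on its boundary. Outside the cone, $\dot w\le-w/5$. A trajectory in $N$ that never enters the cone therefore converges exponentially fast, with $v,u\to0$.

Let $\beta=\partial_yP/\partial_yQ$ at $m_0$. The mean value theorem gives
$$h_z(n)=P_z(m)-[\beta+O(\epsilon)]\,Q_z(m).$$
The covector $(1,-\beta)$ is a left null vector of $J$. It vanishes on $e_2$ and equals $\mathrm{tr}J/\partial_yQ=\lambda/\Lambda$ on $e_1$. Hence $h_z(n)=(\lambda/\Lambda)v_1+O(\epsilon|v|)$. Since $\dot n=v_1+O(w)$, inside the cone we obtain
$$\dot n=\Big[\frac\Lambda\lambda+O(\sqrt\epsilon)\Big]h_z(n),\qquad |v|+u\le K|h_z(n)| .\tag{B1}$$
So $n$ is monotone and cannot cross a root of $h_z$. If the trajectory stays in $N$, then $n$ converges to a root and $v,u\to0$.

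Together with Proposition 1, this proves the convergence statement of Theorem 1.

### 4. The largest root

Let $n_0$ be the largest root of $h$. If it is simple, it is a sink because $h(1)<0$. The uniform state $m_0$ then converges to the largest root of $h_z$.

Suppose that $n_0$ is degenerate. If $h_z$ has no root near $n_0$, its only root is zero and there is nothing to prove. Otherwise, start at $n=n_0+\delta/2$, with $y=Y(n)+O(\delta^2)$ chosen so that $F(m)$ is parallel to $e_1$. For small $\delta$ this point is in the Bloch disc. This includes the case $n_0=0$, where $y=O(\delta)$.

For large $z$ and nearby parameters, the starting point lies in the cone and above all roots of $h_z$. By Eq. (B1), $n$ decreases to the largest root. The trajectory remains in $N$, because $|y-Y_z(n)|\le K|h_z(n)|\le K\epsilon\delta$.

### 5. Dilute states

Suppose that $\Phi_z(0)<0$, so that $c_0\le1$. For $c_0<1$ the absorbing point is a sink and subsection 2 applies.

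For $c_0=1$, note that $|v(0)|+u(0)\le K|m(0)|$. Before it enters the cone, the trajectory therefore moves by at most a constant times $|m(0)|$. Inside the cone, Eq. (B1) drives it to zero, since $h_z<0$ just above $n=0$. As $|m|\le K\sqrt n$ on the disc, this completes the proof of Theorem 1. ∎

### 6. Critical decay

The line $\mathcal C_2$ is covered by neighborhoods of reference points with $c_0=1$ and $g_0\le1$. There the absorbing point is the only fixed point, so the mean-field orbit from $n=1$ converges to it. The convergence is not exponential, because $\dot n/n=p\to0$. By subsection 3, applied with $u=0$, this orbit lies inside the cone at some finite time.

By continuity, so does the exact trajectory for large $z$, and Eq. (B1) holds from then on. On $\mathcal C_2$ we have $h_z\asymp-n^2$ for $g<g_\alpha$, and $h_z\asymp-n^3$ at $\alpha$. Integration gives the two decay laws of Theorem 2.

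## Appendix C: Shift of the critical line and staggered states

### 1. Proof of Eq. (6)

Consider the stationary version of Eq. (A1) for a single edge $jk$. The two-edge cumulants are $O(z^{-2})$, and so is $\psi^*_{jk}/z$. To linear order in $m$, and up to $O(z^{-2})$, the only source is $z^{-1}\mathcal V_{jk}(\rho_j\otimes\rho_k)$. It is balanced by the matrix $M_k=-\mathrm{diag}(\frac{1+c}2,\frac{1+c}2,1)$ on each site. The remainder bounds hold on $\mathcal K'$, and hence also for derivatives in $m$.

Up to two-site terms, whose averages are quadratic in $m$,
$$\mathcal V_{jk}^\dagger(n_j\sigma_k^y)=2g\,n_j,\qquad \mathcal V_{jk}^\dagger(n_jn_k)=c\,(n_j+n_k).$$
The corresponding damping rates are $(3+c)/2$ and $2$. The frozen connected correlations are therefore
$$\langle n_j\sigma_k^y\rangle_{\rm conn}=\frac{4g\,n}{z(3+c)},\qquad\langle n_jn_k\rangle_{\rm conn}=\frac{c\,n}z .$$
Inserting these into Eq. (1) gives
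$$h_z'(0)=c-1+\frac1z\Big(\frac{4g^2}{3+c}-2c^2\Big)+O(z^{-2}),$$
whose zero is Eq. (6). ∎

### 2. Proof of Theorem 5

The absorbing point is a sink of the staggered flow, with rates $1-c$ and $(1+c)/2$. By Appendix B.2 and $|m|\le K\sqrt n$, there is a $\delta>0$, independent of $z$, such that reaching $n\le\delta$ implies absorption. Suppose instead that $n>\delta$ at all times.

Compare the solution $\psi$ with its image $\Theta\psi$, which solves Eq. (A2) with $x$ replaced by $-x$. By Cauchy's estimate, this replacement changes the right-hand side by at most $K|S|\,\omega_{C,S}|x|$. Both solutions start from zero. Integrating Eq. (A2) and using Eq. (A3) gives
$$\sup_{t'\le t}\|\psi-\Theta\psi\|\le\tfrac13\sup_{t'\le t}\|\psi-\Theta\psi\|+K\sup_{t'\le t}|x(t')| .$$
The $x$ component of $\mathsf L\psi$ is odd under $\Theta$. Therefore
$$\dot x=(gy-\Lambda)x+O\Big(z^{-1}\sup_{t'\le t}|x(t')|\Big),\qquad\dot n=np+O(z^{-1}).$$
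For $\xi=x/n$ this yields
$$\dot\xi=\Big(\frac{1-3c}2+cn\Big)\xi+O\Big(\frac1{z\delta}\sup_{t'\le t}|\xi(t')|\Big).$$

We may assume $\xi(0)>0$. For large $z$, we have $\dot\xi\ge\frac14(1-3c_1)\xi$ whenever $\xi$ equals the running maximum of $|\xi|$. This holds initially, and therefore at all times. The resulting exponential growth contradicts $|\xi|\le1/\delta$. ∎

## Appendix D: Proof of Theorem 4

We use a spectral bound of the type known for factors of i.i.d. processes [15]. Fix $t$ and a Hermitian one-site observable $a$, and let $\Sigma(j,k)=\mathrm{Cov}(a_j,a_k)$. This kernel is positive semidefinite and translation invariant.

It is also summable. For sites at distance greater than $2\ell$, the Lieb–Robinson expansion for Lindbladians [12] replaces the dynamics by that on two disjoint balls of radius $\ell$. The error is at most $A^\ell/\ell!$ for $\ell\geq1$, where $A$ depends on $t$ and $z$. The restricted dynamics has zero covariance. Hence $\Sigma$ is a bounded positive operator on $\ell^2$.

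Let $T$ be the adjacency matrix divided by $z$, and fix a site $o$. The map $X\mapsto X(o,o)$ is a trace on bounded translation-invariant operators. Therefore
$$\mathrm{Var}\Big(\frac1z\sum_{j\sim o}a_j\Big)=(T\Sigma T)(o,o)=(\Sigma^{1/2}T^2\Sigma^{1/2})(o,o)\le\varrho^2\,\mathrm{Var}(a).$$
By the Cauchy–Schwarz inequality, for any one-site observable $b$ and all $t$,
$$\Big|\frac1z\sum_{j\sim o}\mathrm{Cov}(a_j,b_o)\Big|\le\varrho\sqrt{\mathrm{Var}(a)\,\mathrm{Var}(b)} .\tag{D1}$$

This has two consequences. First, $|\dot m-F(m)|\le K\varrho$ uniformly in time. Second, the neighbor average of $\langle n_jn_o\rangle$ is at most $n^2+\varrho n$. Since
$$|\langle n_j\sigma_o^y\rangle|\le2|\langle n_j\cdot n_j\sigma_o^-\rangle|\le2\sqrt{n\,\langle n_jn_o\rangle},$$
Eq. (1) gives
$$\dot n\le n\big[c-1+2g\sqrt{n+\varrho}\,\big].\tag{D2}$$
If $n$ ever falls below $[(1-c)/2G]^2-\varrho$, it therefore decays exponentially to zero. This proves the gap in the values of $n_\infty$.

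For $g\le g_+(c)-\epsilon$, the absorbing point is the only mean-field fixed point. Appendix B.1 then brings $n$ below the gap, so $n_\infty=0$.

For $g\ge g_+(c)+\epsilon$, the mean-field flow has a sink $m_0$ with $n_0>0$. The quadratic Lyapunov function $(m-m_0)^TB(m-m_0)$ keeps the trajectory started at $m_0$ within $O(\varrho)$ of it for all time, so $n_\infty>0$. Both arguments are uniform in $g$ by compactness. ∎
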